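# Moduli spaces of subalgebras as approximations to $BU$

Claude

*Autonomous unpublished manuscript*

**Abstract.** A reduced curve is determined by its normalisation together with a subalgebra of finite codimension. Ishii constructed moduli spaces of such subalgebras, called *territories*, and proved that the territories of a local ring are connected.

We determine the homotopy type of complex territories in a stable range. The space of connected reduced curves that have a given normalisation, and whose singularities contribute $g$ to the genus, has a $g$-connected map to $BU$. This range is sharp. We prove the same connectivity for the space of curve singularities of genus $g$ with a given number of branches. Both results extend, with a range linear in $g$, to smooth varieties of any dimension.

## 1. Introduction and overview

One makes a node on a smooth complex curve by keeping only the functions with $f(a)=f(b)$, and a cusp by keeping those with $f'(a)=0$. Every reduced curve singularity arises from finitely many such linear conditions. If it has $r$ branches, then its maximal ideal is a subalgebra of $\mathfrak n=\prod_{j=1}^r t\,\mathbb C[[t]]$, and the codimension of this subalgebra is the *genus* of the singularity. The *local territory*
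$$L_g(r)=\{\mathfrak m\subseteq\mathfrak n;\ \mathfrak m^2\subseteq \mathfrak m\text{ and }\dim\mathfrak n/\mathfrak m=g\}$$
parametrises all singularities of genus $g$ with $r$ parametrised branches, smoothable or not. For example, $L_1(r)=\mathbb P^{r-1}$ and $L_2(1)=\mathbb P^1$.

Ishii showed that local territories are projective and connected [Ish80]. Beyond connectedness, we know of no description of their homotopy or homology for general $g$. Our first result gives one in terms of the vector bundle with fibres $\mathfrak n/\mathfrak m$.

> **Theorem A.** *Each $L_g(r)$ is simply connected, and the classifying map $L_g(r)\to BU(g)$ is $g$-connected.*

There is a global counterpart, in which a curve may have several singular points and these may move and collide (see Definition 2.5 for details).

> **Definition.** Let $X$ be a smooth quasi-projective complex curve with $s$ components. The *global territory* $T_g(X)$ is the space of connected reduced curves $Y$, together with a normalisation map $X\to Y$, such that $Q=H^0(\mathcal O_X/\mathcal O_Y)$ has dimension $g+s-1$.

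For example, $T_g(\mathbb A^1)$ consists of all unital subalgebras of codimension $g$ in $\mathbb C[t]$, and $T_g(\mathbb P^1)$ of all parametrised rational curves of arithmetic genus $g$. The spaces $Q$ form a vector bundle. For projective $X$, it is stably the dual of the Hodge bundle.

> **Theorem B.** *The map $T_g(X)\to BU$ classifying $Q$ is $g$-connected. In particular,*
> $$H^\bullet(T_g(X);\mathbb Z)\cong\mathbb Z[c_1,c_2,\dots]\qquad\text{in degrees less than }g.$$
> *If $X$ is connected and projective of genus at least $g\ge1$, then the map is not $(g+1)$-connected.*

Thus the stable answer does not depend on $X$, even though $T_1(X)$ is the symmetric square of $X$ when $X$ is connected.

Both definitions make sense in higher dimensions, where the territories parametrise varieties with a smooth normalisation and finitely many non-normal points.

> **Theorem C.** *For power series in $d\ge2$ variables, and for smooth quasi-projective $X$ of pure dimension $d$, the maps $L_g(r)\to BU(g)$ and $T_g(X)\to BU$ are $\lfloor g/(4^d\,d!)\rfloor$-connected.*

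The constant is not optimised. Linear growth is the best possible, since $c_{g+1}$ vanishes on both territories.

The local statements are proved in §3. Every subspace between $\mathfrak m^2$ and $\mathfrak m$ is again a subalgebra, and we resolve $L_g(r)$ by the Grassmannians of the spaces $\mathfrak m/\mathfrak m^2$. If $\mathfrak m$ needs many generators, these Grassmannians approximate classifying spaces. If it needs few, then $\mathfrak m$ has a large orbit under coordinate changes, and such orbits are invisible in low degrees of compactly supported cohomology.

The global statements are proved in §4. The preimages of the singular points form disjoint *clusters* in $X$. We show that the locus with a single cluster carries all the stable cohomology. Finally, §5 constructs unstable classes in degree $g$.

**Related work.** Bozlee, Guevara and Smyth use territories to stratify moduli of arbitrarily singular curves [BGS23]. For projective $X$, the points of $T_g(X)$ are their equinormalised curves with normalisation $X$. Hamilton gives equations for the strata of $L_g(1)$ with fixed semigroup [Ham19]. Bozlee uses territories to prove that the stack of all reduced curves is connected [Boz24], and studies their dimensions and the action of coordinate changes on them [Boz26].

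Over the reals, Vassiliev studies subalgebras of $C^\infty(S^1)$ that are limits of chord diagrams, and computes the mod 2 homology of their varieties in small codimension [Vas24, Vas25]. Our description of the topology by Grassmannians, and our equivalence of chord diagrams, follow [Vas21]. For ideals in place of subalgebras, [HJNTY] identifies the Hilbert scheme of $n$ points with $BU(n-1)$ when the ambient dimension tends to infinity. In our results, that dimension is fixed.

The resolution in §3 is a topological form of P. Hall's enumeration principle for $p$-groups [Hal34], realised by Vassiliev's continuous order complexes of Grassmannians [Vas92]. In §4 we use the contractibility of spaces of finite subsets to cancel strata, a device familiar from [BD04].

**Outlook.** We do not know the optimal range in Theorem A, or whether the slope in Theorem C can be made independent of $d$. Our orbit estimate needs characteristic zero: over a field $k$ of characteristic two, $k[[t^2,t^{2g+1}]]$ is fixed by every coordinate change.

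## 2. Basic constructions

In this section, we define territories in all dimensions and relate them to configurations of clusters.

**Notation 2.1.** Varieties are complex, possibly reducible, and carry the analytic topology. We fix $d\ge1$, put $\kappa=1$ if $d=1$ and $\kappa=4^d\,d!$ otherwise, and let
$$\nu(g)=\lfloor g/\kappa\rfloor.$$
Note that $\nu(g)\le\nu(g+1)\le\nu(g)+1$.

Cohomology has coefficients in an arbitrary field $\mathbb F$. A map is *$n$-connected* if it is bijective on $\pi_i$ for $i<n$ and surjective on $\pi_n$. We call it *$n$-acyclic* if, for each $\mathbb F$, it is bijective on $H^i$ for $i<n$ and injective on $H^n$. Between simply connected spaces, the two notions agree by the Hurewicz theorem.

**Remark 2.2.** We use two standard tools repeatedly.

1. Let $W$ be a locally compact Hausdorff space. To prove $H^i_c(W)=0$ for $i<n$, possibly with coefficients in a sheaf, it suffices to prove this for all strata of a finite closed filtration, or for a finite Galois covering, or for all fibres of a map to another such space. This follows from excision and the Cartan–Leray and Leray spectral sequences.
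2. Consider a continuous surjection of compact polyhedra whose fibres are polyhedra. If the fibres are contractible, it is an isomorphism on cohomology, by the Vietoris–Begle theorem. If they are simply connected, it is bijective on $\pi_0$ and $\pi_1$ [Sma57]. Compact semialgebraic sets are polyhedra.

**Definition 2.3.** Let $B=\prod_{j=1}^r\mathbb C[[x_1,\dots,x_d]]$, and let $\mathfrak n\subseteq B$ be the ideal of tuples without constant terms. A subspace of $\mathfrak n$ is *open* if it contains a power of $\mathfrak n$.

Let $G_g^N$ be the Grassmannian of subspaces of codimension $g$ in $\mathfrak n$ that contain $\mathfrak n^N$. Then $G_g=\bigcup_NG^N_g$ is a model for $BU(g)$. The *local territory* $L_g=L_g(r)\subseteq G_g$ consists of the open subspaces that are closed under multiplication.

**Lemma 2.4.** *If $\mathfrak m\subsetneq\mathfrak a$ are open subalgebras of $\mathfrak n$, then there is a $z\in\mathfrak a\smallsetminus\mathfrak m$ with $z\mathfrak a\subseteq\mathfrak m$. In particular, $\mathfrak a^2\subseteq\mathfrak m$ if $\dim\mathfrak a/\mathfrak m=1$. Each $\mathfrak m\in L_g$ contains $\mathfrak n^{2^g}$, so $L_g$ is a projective variety.*

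*Proof.* Take $j$ maximal with $\mathfrak a^j\not\subseteq\mathfrak m$, and choose $z\in\mathfrak a^j\smallsetminus\mathfrak m$. For the last claim, let $\mathfrak a=\mathfrak n$. Then $\mathfrak m+\mathbb Cz$ lies in $L_{g-1}$ and its square is contained in $\mathfrak m$, so we conclude by induction on $g$. ∎

**Definition 2.5.** Let $X$ be smooth and quasi-projective of pure dimension $d$, with components $X_1,\dots,X_s$. A *pinching* of $X$ is a pair $(Z,A)$ of a finite subscheme $Z\subseteq X$ and a unital subalgebra $A\subseteq\mathcal O_Z$. We identify $(Z,A)$ with $(Z',A')$ if $Z\subseteq Z'$ and $A'$ is the preimage of $A$. The *colength* is $\dim\mathcal O_Z/A$. Geometrically, the pinching stands for the variety $Y=X\sqcup_Z\operatorname{Spec}A$.

The decomposition of $A$ into local rings partitions the points of $Z$. The *weight* of a block is the codimension of the corresponding factor of $A$. In formal coordinates, a factor of weight $n$ on a block of $r$ points has the form $\mathbb C+\mathfrak m$ with $\mathfrak m\in L_{n-r+1}(r)$. The blocks of positive weight are the *clusters*, and their union is the *support*.

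The *incidence graph* has a vertex for each cluster and for each $X_j$, and one edge whenever a cluster meets a component. The pinching is *connected* if this graph is. We let $T_g(X)$ be the set of connected pinchings of colength $g+s-1$.

**Construction 2.6.** For compact semialgebraic $K\subseteq X$, let $\operatorname{Pin}_\delta(K)$ be the set of pinchings of colength $\delta$ with support in $K$. By Lemma 2.4, all of them are represented by pairs in which $Z$ is supported in $K$ and has one fixed large length $\ell$. These pairs form a compact semialgebraic subset of a Grassmann bundle over $\operatorname{Hilb}^\ell(X)$. We give $\operatorname{Pin}_\delta(K)$ the quotient topology.

Any two finite subschemes lie in a common affine open subset of $X$. Choose a finite-dimensional space $E$ of functions on it that surjects onto each subscheme of length at most $2\ell$. Two pairs are then equivalent exactly if the maps $E\to\mathcal O_Z/A$ have the same kernel. Hence the equivalence relation is closed and semialgebraic. The quotient of a compact semialgebraic set by such a relation is again compact semialgebraic [Bru87].

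Comparing two lengths through the compact space of nested subschemes shows that the topology does not depend on $\ell$. The spaces $\mathcal O_Z/A$ form a vector bundle $Q$, locally pulled back from a Grassmannian of $E$. We write $T_g(K)$ for the connected pinchings in $\operatorname{Pin}_{g+s-1}(K)$, and topologise $T_g(X)$ as the colimit of these spaces.

**Construction 2.7.** A point of $K^{2\delta}$ is a list of $\delta$ chords. We regard it as a graph whose vertices are the endpoints of the chords, allowing loops and multiple edges. Each component of the graph gives a cluster, namely its vertex set, weighted by its number of edges.

Let $P_\delta(K)$ be the quotient of $K^{2\delta}$ that remembers only these weighted clusters. A set of $r$ points occurs with a weight $n\ge1$ exactly if $n\ge r-1$. The construction is functorial in $K$ and preserves homotopies.

**Lemma 2.8.** *Taking weighted clusters defines a continuous surjection $\chi\colon\operatorname{Pin}_\delta(K)\to P_\delta(K)$ of compact semialgebraic sets. Its fibres are products of local territories.*

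*Proof.* For open $V\subseteq X$, let $\operatorname{wt}_V$ be $\infty$ if some cluster meets both $V$ and its complement. Otherwise let it be the total weight of the clusters in $V$. This function is locally constant near a list of chords whose endpoints avoid $\partial V$.

The same holds near a pair $(Z,A)$ with $Z\cap\partial V=\varnothing$. Indeed, $\operatorname{wt}_V$ is finite exactly if the idempotent $1_V\in\mathcal O_Z$ lies in $A$, which is a closed condition. It is also open: a nearby subalgebra contains an element close to $1_V$, and $1_V$ is a spectral projection of this element, hence a polynomial in it. When finite, $\operatorname{wt}_V$ is the rank of the idempotent $1_V$ on $\mathcal O_Z/A$, which is locally constant.

Two different points of $P_\delta(K)$ are distinguished by some $\operatorname{wt}_V$, where $\partial V$ may be chosen to avoid any given finite set. Therefore the semialgebraic relation defining $P_\delta(K)$ is closed, and so is the graph of $\chi$. Continuity follows by compactness. Surjectivity and the description of the fibres follow from Definition 2.5. ∎

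**Remark 2.9.** Suppose that a pinching has clusters of weights $n_1,\dots,n_c$, and choose disjoint compact semialgebraic neighbourhoods $K^{(l)}\subseteq K$ of them. Taking unions embeds $\prod_l\operatorname{Pin}_{n_l}(K^{(l)})$ into $\operatorname{Pin}_\delta(K)$. By Lemma 2.8, the image is a neighbourhood of the given pinching.

Hence the locus with at most $c$ clusters is closed. Over the locus with exactly $c$ clusters, numbering the clusters defines an $\mathfrak S_c$-covering.

## 3. Resolutions of local territories

In this section, we fix $r$ and prove the local parts of Theorems A and C.

**Theorem 3.1.** *The space $L_g$ is simply connected, and $H^i(G_g,L_g)=0$ for $i\le\nu(g)$. Hence $L_g\to BU(g)$ is $\nu(g)$-connected.*

We start with two numerical invariants of a subalgebra.

**Construction 3.2.** Let $\Gamma$ be the group of automorphisms of $B$ that preserve each factor and act on its cotangent space by a scalar. Let $U\subseteq\Gamma$ be the subgroup where all these scalars are $1$. Modulo any power of $\mathfrak n$, the group $U$ is unipotent and $\Gamma/U$ is a torus. For $\mathfrak m\in L_g$ we put
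$$e(\mathfrak m)=\dim\mathfrak m/\mathfrak m^2,\qquad w(\mathfrak m)=\dim\Gamma\mathfrak m+\dim U\mathfrak m,$$
where $\Gamma\mathfrak m$ and $U\mathfrak m$ denote the orbits. Note that $1\le e(\mathfrak m)<\infty$.

**Lemma 3.3.** *Each $\mathfrak m\in L_g$ satisfies $e(\mathfrak m)+w(\mathfrak m)\ge\nu(g)+1$.*

This is the algebraic input for Theorem 3.1. We postpone its proof to the end of the section.

**Notation 3.4.** For $a\le b\le c$, let $G_{a,b}$ and $G_{a,b,c}$ be the spaces of decreasing flags of open subspaces with these codimensions. We write $G'$ in place of $G$ if the first member is required to be a subalgebra, and $L$ if all members are. For $a=0$, we have $(G'_{0,b},L_{0,b})=(G_b,L_b)$.

Let $\Lambda$ be $L_h$ or $L_{a,h}$, and denote the last member of a flag in $\Lambda$ by $\mathfrak m$. Let $\Lambda[k]\to\Lambda$ be the bundle of open subspaces $V\subseteq\mathfrak m$ of codimension $k$. Its fibre is $BU(k)$. Let $\Lambda\langle k\rangle\subseteq\Lambda[k]$ be the subspace where $\mathfrak m^2\subseteq V$. By Lemma 2.4,
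$$L_h\langle1\rangle=L_{h,h+1}\quad\text{and}\quad L_{a,h}\langle 1\rangle=L_{a,h,h+1}.$$

Each of these spaces is a union of projective varieties, obtained by requiring all subspaces to contain $\mathfrak n^N$. In a fixed range of degrees, the cohomology is that of any sufficiently large stage. We pass to such a stage whenever we need compactness.

**Lemma 3.5.** *We have $H^i(\Lambda[k],\Lambda\langle k\rangle)=0$ for $i\le\nu(h)+1-k$.*

*Proof.* The group in question is the compactly supported cohomology of the source of
$$f\colon\Lambda[k]\smallsetminus\Lambda\langle k\rangle\to\Lambda.$$
By Rosenlicht's theorem [Ros56], every action of an algebraic group has a geometric quotient on a dense invariant open subset. Thus $\Lambda$ has a finite invariant stratification such that each stratum has a morphism whose fibres are the $\Gamma$-orbits. By Remark 2.2, it suffices to treat $f^{-1}(O)$ for a single orbit $O$. Let $O$ be the orbit of a flag ending in $\mathfrak m$.

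The orbit $O$ fibres over an algebraic torus, of dimension $t$ say, and the fibres are $U$-orbits, which are affine spaces $\mathbb C^u$. So $O$ is an oriented manifold of real dimension $2t+2u$ with the homotopy type of $(S^1)^t$. By Poincaré duality, $H^p_c(O;\mathcal L)=0$ for $p<t+2u$ and each local system $\mathcal L$. The orbits of the flag surject onto those of $\mathfrak m$, so $t+2u\ge w(\mathfrak m)$.

Over $O$, the map $f$ is a fibre bundle. Its fibre is the complement of the Grassmannian of $k$-dimensional quotients of $\mathfrak m/\mathfrak m^2$ in a larger Grassmannian. This complement is a union of Schubert cells of complex dimension at least $e(\mathfrak m)-k+1$, so its $H^q_c$ vanishes for $q\le e(\mathfrak m)-k$.

Hence $H^i_c(f^{-1}O)=0$ for $i\le w(\mathfrak m)+e(\mathfrak m)-k$, and we apply Lemma 3.3. ∎

**Lemma 3.6.** *For $a<b$, there is a spectral sequence converging to $H^\bullet(G'_{a,b},L_{a,b})$, with columns indexed by $1\le k\le b-a$. On its first page, the $k$-th column in total degree $j$ is*
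$$H^{j+1-k^2}\big(G'_{a,b-k,b},\,L_{a,b-k}\langle k\rangle\big).$$
*The differentials increase $k$, and the edge map to the first column is the pullback. Moreover, each $L_b$ is simply connected.*

*Proof.* An inner product on $\mathfrak n/\mathfrak n^N$ gives a metric on the bundle over $G'_{a,b}$ whose fibre at $(\mathfrak a,V)$ is $\mathfrak a/V$. Let $D\to G'_{a,b}$ be the bundle of positive semidefinite operators of trace $1$. Its fibres are convex.

Write the image of an operator as $W/V$, and let $\Omega\subseteq D$ be the subspace where $W^2\subseteq V$. This condition is closed, and it forces $W$ and $V$ to be subalgebras.

The fibres of $\Omega\to L_{a,b}$ are contractible. To see this, take $z\in\mathfrak a\smallsetminus V$ with $z\mathfrak a\subseteq V$, by Lemma 2.4. If $W^2\subseteq V$, then also $(W+\mathbb Cz)^2\subseteq V$. So the fibre is star-shaped around the orthogonal projection onto the class of $z$. We conclude that $H^\bullet(D,\Omega)\cong H^\bullet(G'_{a,b},L_{a,b})$.

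Now filter $D$ and $\Omega$ by the rank of the operator. The positive semidefinite operators of trace $1$ on a $k$-dimensional Hermitian space form a disc of dimension $k^2-1$, whose interior consists of those of rank $k$. Therefore $D_k$ arises from $D_{k-1}$ by attaching a disc bundle over $G'_{a,b-k,b}$ along its boundary. This bundle is oriented, since its structure group is connected. Likewise, $\Omega_k$ arises from $\Omega_{k-1}$ by attaching the restriction of this bundle to $L_{a,b-k}\langle k\rangle$. The Thom isomorphism gives the spectral sequence.

For the last claim, take $a=0$. The disc bundles for $k\ge2$ have rank at least $3$, so they change neither $\pi_0$ nor $\pi_1$. The map $\Omega_1=L_{b-1}\langle1\rangle\to L_{b-1}$ has non-empty projective spaces as fibres. By Remark 2.2, the spaces $L_b$ and $L_{b-1}$ have the same $\pi_0$ and $\pi_1$, and $L_0$ is a point. ∎

*Proof of Theorem 3.1.* It remains to show that $H^i(G_a,L_a)=0$ whenever $i\le\nu(a)$. We argue by induction on $i$, for all $a$ simultaneously. Fix $i\ge0$ and $a$ with $i\le\nu(a)$. Abbreviate $C_a=H^i(G_a,L_a)$, and define $C_{a,b}$ and $C_{a,b,c}$ in the same way. We construct a map onto $C_a$ which is also zero.

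**1.** We first show that
$$H^j(G'_{a,b},L_{a,b})=0\qquad\text{for all }b\ge a\text{ and }j\le\nu(a).\tag{3.1}$$
This is clear for $b=a$, and we use induction on $b$. For the $k$-th column of Lemma 3.6, consider the triple
$$G'_{a,b-k,b}\supseteq L_{a,b-k}[k]\supseteq L_{a,b-k}\langle k\rangle .$$
The first pair is a $BU(k)$-bundle over $(G'_{a,b-k},L_{a,b-k})$, so its cohomology vanishes up to degree $\nu(a)$. By Lemma 3.5, that of the second pair vanishes up to degree $\nu(a)+1-k$. Since $j+1-k^2\le\nu(a)+1-k$, all columns vanish in total degree $j$.

**2.** Let $p$ and $q$ be the projections from $G_{a,b}$ to $G_a$ and $G_b$. The pair $(G_{a,b},G'_{a,b})$ is a $BU(b-a)$-bundle over $(G_a,L_a)$, and the latter has no cohomology below degree $i$ by induction. Together with (3.1), this shows that $(G_{a,b},L_{a,b})$ has no cohomology below degree $i$, and that $p^*\colon C_a\to C_{a,b}$ is bijective. We define
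$$\sigma_{a,b}=(p^*)^{-1}q^*\colon C_b\to C_a .$$
The same construction applies with any larger integer in place of $a$.

The pullback $C_{a,b}\to C_{a,b,b+1}$ is bijective as well. This follows in the same way from the triple $G_{a,b,b+1}\supseteq L_{a,b}[1]\supseteq L_{a,b}\langle1\rangle$ and Lemma 3.5. For $\alpha\in C_{b+1}$, both $\sigma_{a,b+1}\alpha$ and $\sigma_{a,b}\sigma_{b,b+1}\alpha$ have the same image in $C_{a,b,b+1}$ as $\alpha$. Hence
$$\sigma_{a,b+1}=\sigma_{a,b}\circ\sigma_{b,b+1}.$$

**3.** We claim that $\sigma_{b-1,b}$ is surjective for $b>a$. Use the spectral sequence of Lemma 3.6 for $(G_b,L_b)$, whose edge map is $q^*\colon C_b\to C_{b-1,b}$. It suffices to show that the columns $k\ge2$ vanish in total degree $i+1$, that is,
$$H^j\big(G_{b-k,b},L_{b-k}\langle k\rangle\big)=0\qquad\text{for }j=i+2-k^2.$$
We have $j<i$. From $i\le\nu(b-1)\le\nu(b-k)+k-1$ and $k^2\ge2k$, we also get $j\le\nu(b-k)+1-k$. Thus $H^j(G_{b-k,b},L_{b-k}[k])$ vanishes by the induction on $i$, and $H^j(L_{b-k}[k],L_{b-k}\langle k\rangle)$ vanishes by Lemma 3.5. This proves the claim, and so all $\sigma_{a,b}$ are surjective.

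**4.** Choose $N$ so large that $L_a\subseteq G_a^N$ and that $C_a\to H^i(G^N_a,L_a)$ is injective. Put $b=\dim\mathfrak n/\mathfrak n^N$ and consider
$$\iota\colon(G_a^N,L_a)\to(G_{a,b},L_{a,b}),\qquad V\mapsto(V,\mathfrak n^N).$$
Then $p\iota$ is the inclusion, while $q\iota$ is constant with value in $L_b$. Therefore $(p\iota)^*\sigma_{a,b}=(q\iota)^*=0$, and so $\sigma_{a,b}=0$. By step 3, we obtain $C_a=0$. ∎

We are left with the algebraic estimate. For $d\ge2$, we use the following facts about $\mathbb C[[x_1,\dots,x_d]]$, its maximal ideal $\mathfrak n$, and an $\mathfrak n$-primary ideal $I$ with integral closure $\bar I$ and multiplicity $\mu(I)$.

* Any $d$ general linear combinations of generators of $I$ generate an ideal with integral closure $\bar I$ [SH06, Ch. 8].
* There are finitely many *Rees valuations* $v$ such that $\bar I=\{f;\ v(f)\ge v(I)\text{ for all }v\}$ [SH06, Ch. 10].
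* Each $y\in\mathfrak n$ is integral over $\mathfrak n\cdot(\partial_1y,\dots,\partial_dy)$ [SH06, §7.1].
* We have $\mu(\bar I)=\mu(I)$ and $\mu(I^2)=2^d\mu(I)$, and $\mu$ reverses inclusions. Moreover, $\operatorname{codim}I\le\mu(I)\le d!\operatorname{codim}I$, the second bound being Lech's inequality [SH06, Ch. 11; Lec60].

*Proof of Lemma 3.3.* The Lie algebras of $U$ and $\Gamma$ are the $B$-modules
$$\mathfrak u=\textstyle\sum_k\mathfrak n^2\partial_k\quad\text{and}\quad\mathfrak g=\mathfrak u+B\varepsilon,\qquad\text{where }\varepsilon=\sum_kx_k\partial_k.$$
For $y\in\mathfrak m$, the linear map $\xi\mapsto\xi y\bmod\mathfrak m$ vanishes on the Lie algebra of the stabiliser of $\mathfrak m$. Hence the ideals $\mathfrak gy$ and $\mathfrak uy$ satisfy
$$\dim(\mathfrak gy+\mathfrak m)/\mathfrak m\le\dim\Gamma\mathfrak m,\qquad\dim(\mathfrak uy+\mathfrak m)/\mathfrak m\le\dim U\mathfrak m.\tag{3.2}$$
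Put $I=\mathfrak mB$, so that $\mathfrak m^2\subseteq I^2$. We have to show that $g<\kappa\cdot(e(\mathfrak m)+w(\mathfrak m))$.

**1.** Let $d=1$. A general $y\in\mathfrak m$ generates $I$, and then $\mathfrak gy=I$ and $\mathfrak uy=\mathfrak nI$. Since $y\notin\mathfrak nI$, we obtain
$$e(\mathfrak m)+\dim U\mathfrak m\ \ge\ \dim(\mathfrak nI+\mathfrak m)/\mathfrak m^2\ >\ \dim\mathfrak nI/I^2\ =\ \dim\mathfrak n/I.$$
Adding $\dim\Gamma\mathfrak m\ge\dim I/\mathfrak m$ gives the claim.

**2.** Let $d\ge2$, and use an index $j$ for the component in the $j$-th factor of $B$. Choose general elements $y_1,\dots,y_d$ of a finite-dimensional subspace of $\mathfrak m$ that generates $I$, and put $J=\sum_k\mathfrak uy_k$.

The facts above give $\mathfrak ny_k\subseteq\overline{\mathfrak uy_k}$, and hence $I^2\subseteq\mathfrak nI\subseteq\bar J$. Thus $\dim B/J\le2^d\sum_j\mu(I_j)$. With (3.2), we get
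$$g\ \le\ \dim\mathfrak n/J+\dim(J+\mathfrak m)/\mathfrak m\ <\ 2^d\textstyle\sum_j\mu(I_j)+d\cdot\dim U\mathfrak m.\tag{3.3}$$

Now write $y=y_1$ and $\lambda_j=\dim(\mathfrak gy+I^2)_j/I_j^2$. Again by (3.2),
$$\textstyle\sum_j\lambda_j\ \le\ \dim(\mathfrak gy+\mathfrak m)/\mathfrak m^2\ \le\ e(\mathfrak m)+\dim\Gamma\mathfrak m.\tag{3.4}$$
In view of (3.3) and (3.4), it suffices to show that $\mu(I_j)\le2^d\,d!\,\lambda_j$. We work in one factor and drop the index.

As $y$ is general, we have $v(y)=v(I)$ for the order valuation and for all Rees valuations of $I$. In particular, $\varepsilon y\notin I^2$, so $\lambda\ge1$.

Choose $z\in\mathfrak uy$ with $v(z)=v(\mathfrak uy)$ for all Rees valuations. Since $\mathfrak ny\subseteq\overline{\mathfrak uy}$, we have $v(z)\le v(\mathfrak n)+v(I)$. Consider the ideal $\mathfrak q=(I^2:z)$. Multiplication by $z$ shows that $\operatorname{codim}\mathfrak q\le\lambda$. Each $f\in\mathfrak q$ satisfies $v(f)\ge v(I)-v(\mathfrak n)$, so $\mathfrak n\mathfrak q\subseteq\bar I$.

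If $\mathfrak q$ is the unit ideal, then $\mu(I)=1\le\lambda$. Otherwise $\mathfrak q^2\subseteq\bar I$, and hence $\mu(I)\le2^d\mu(\mathfrak q)\le2^d\,d!\,\lambda$. ∎

## 4. Cluster decompositions of global territories

We now let the singular points move. The following theorem contains the global connectivity statements of Theorems B and C.

**Theorem 4.1.** *The map $T_g(X)\to BU$ classifying $Q$ is $\nu(g)$-connected.*

For $g=0$, this only says that $T_0(X)$ is non-empty, so we assume $g\ge1$. Each compact subset of $X$ lies in a compact semialgebraic set $K$ such that all $K_j=K\cap X_j$ are non-empty and connected. We fix such a $K$ and prove the theorem for $T_g(K)$.

We start with the spaces in which the supports of clusters vary. For non-empty $J\subseteq\{1,\dots,s\}$ and $V\subseteq K$, let $R^J_n(V)$ be the space of subsets of $V$ that have at most $n$ elements and meet exactly the $K_j$ with $j\in J$. It carries the Hausdorff topology. We write $\operatorname{Conf}_p$ for the ordered configuration space of $p$ points.

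**Lemma 4.2.** *Let $F\subseteq K$ be finite, and let $n\ge|J|$.*

1. *We have $H^i_c(\operatorname{Conf}_p(K\smallsetminus F))=0$ for $i<p-s$.*
2. *We have $\tilde H^i(R^J_n(K))=0$ for $i<n-s$.*
3. *If $F$ meets $K_j$ for some $j\in J$, then $H^i_c(R^J_n(K\smallsetminus F))=0$ for $i<n-s$.*

*Proof.* Suppose first that $F$ meets every $K_j$, and put $V=K\smallsetminus F$. Then $H^0_c(V)=0$. The space $\operatorname{Conf}_p(V)$ is open in $\operatorname{Conf}_{p-1}(V)\times V$, and its complement consists of $p-1$ copies of $\operatorname{Conf}_{p-1}(V)$. By induction, $H^i_c(\operatorname{Conf}_p(V))=0$ for $i<p$. For general $F$, add at most $s$ points to $F$ and stratify according to which coordinates occupy these points. This proves (1).

For the other two parts, collapse each non-empty $F\cap K_j$ to a point. This does not change $K\smallsetminus F$. Write $R_n=R_n^J(K)$, and let $R'_n\subseteq R_n$ consist of the subsets that meet $F$.

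The space of all non-empty finite subsets of a connected complex is contractible, and so is the space of those containing a given point [Han00, §4]. Hence $R_\infty$, a product of such spaces, is contractible. In case (3), $R'_\infty$ is a non-empty finite union of such products, and all intersections among them are again such products. So it is acyclic. In case (2), take $F=\varnothing$, so that $R'_\infty$ is empty.

By (1) and Remark 2.2, the restriction $H^i(R_{m+1},R'_{m+1})\to H^i(R_m,R'_m)$ is surjective for $i<m-s$. Therefore $H^i(R_\infty,R'_\infty)\to H^i(R_n,R'_n)$ is surjective for $i<n-s$, which proves (2) and (3). ∎

**Construction 4.3.** Let $n\ge\max(1,|J|-1)$. Let $M_{n,J}\subseteq\operatorname{Pin}_n(K)$ be the compact space of pinchings with a single cluster, which meets exactly the $K_j$ with $j\in J$. Taking supports gives a proper map
$$\pi\colon M_{n,J}\to R^J_{n+1}(K),$$
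whose fibre over a set of $r$ points is $L_{n-r+1}(r)$. The Chern classes of $Q$ define the first map in a distinguished triangle of complexes of sheaves on $R^J_{n+1}(K)$:
$$\textstyle\bigoplus_qH^q(BU)\otimes\mathbb F[-q]\longrightarrow R\pi_*\mathbb F\longrightarrow\mathcal C.\tag{4.1}$$

Over the ordered configurations of $r$ points, local coordinates make $\pi$ a fibre bundle. Its structure group consists of the factor-preserving automorphisms of $B/\mathfrak n^N$, and is therefore connected. On each fibre, $Q$ is an extension of a trivial bundle by the bundle $\mathfrak n/\mathfrak m$. So Theorem 3.1 gives:

> $(*)$ On the ordered configurations of $r$ points, $\mathcal H^q(\mathcal C)$ is an extension of constant sheaves, and it vanishes for $q<\nu(n-r+1)$.

We put $m(n,J)=|J|+\nu(n-|J|+1)$. Since $\nu$ increases in steps of at most one,
$$m(n,J)\ \le\ r+\nu(n-r+1)\ \le\ n+1\qquad\text{for }|J|\le r\le n+1.\tag{4.2}$$

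To treat several clusters by induction, we allow additional marked points.

**Definition 4.4.** Fix pairs $(n_1,J_1),\dots,(n_c,J_c)$ as above, and $p\ge0$. Let $W$ be the space of tuples $(x_1,\dots,x_p;A_1,\dots,A_c)$, where each point $x_k$ lies in a prescribed component of $K$, where $A_l\in M_{n_l,J_l}$, and where all points and supports are pairwise disjoint.

We call $W$ *linked* if each cluster shares a component of $K$ with a marked point or with another cluster.

**Lemma 4.5.** *If $W$ is linked, then $H^i_c(W)=0$ for $i<p-s+\sum_lm(n_l,J_l)$.*

**Lemma 4.6.** *For $g\ge2$, the space $T_g(K)$ is simply connected.*

We deduce the theorem from these two lemmas and prove them afterwards.

*Proof of Theorem 4.1.* Put $\delta=g+s-1$ and $J=\{1,\dots,s\}$, and write $T=T_g(K)$. Then $M=M_{\delta,J}$ is the closed subspace of $T$ with a single cluster.

**1.** Let $R=R^J_{\delta+1}(K)$, and stratify it by cardinality. By Lemma 4.2(1) and $(*)$, the stratum of $r$-element sets contributes to $H^i(R;\mathcal C)$ only if $i\ge r-s+\nu(\delta-r+1)$. By (4.2), we get $H^i(R;\mathcal C)=0$ for $i<\nu(g)$.

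The triangle (4.1) now shows that $M\to R\times BU$ is $\nu(g)$-acyclic. By Lemma 4.2(2), we have $\tilde H^i(R)=0$ for $i<g$. So $M\to BU$ is $\nu(g)$-acyclic.

**2.** Consider the stratum of $T$ with exactly $c\ge2$ clusters. By Remark 2.9, it has an $\mathfrak S_c$-covering that is a disjoint union of spaces $W$ with $p=0$. These are linked, since the incidence graph is connected.

The first Betti number of that graph is $\beta=\sum_l|J_l|-s-c+1\ge0$. With $g_l=n_l-|J_l|+1$, we have $g=\beta+\sum_lg_l$, and hence
$$\textstyle\sum_lm(n_l,J_l)-s\ =\ \beta-1+\sum_l(\nu(g_l)+1)\ >\ g/\kappa-1.$$
The left side is an integer, so it is at least $\nu(g)$. Lemma 4.5 therefore gives $H^i(T,M)=0$ for $i<\nu(g)$.

**3.** By step 1, the composite $H^i(BU)\to H^i(T)\to H^i(M)$ is bijective for $i<\nu(g)$ and injective for $i=\nu(g)$. By step 2, the second map is injective for $i<\nu(g)$. Hence $T\to BU$ is $\nu(g)$-acyclic.

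If $\nu(g)\le1$, this already implies that the map is $\nu(g)$-connected. Otherwise we use Lemma 4.6. ∎

*Proof of Lemma 4.5.* We use induction on $c$, for all $p$ simultaneously. The case $c=0$ is Lemma 4.2(1). For $c\ge1$, write $(n,J)=(n_c,J_c)$ and
$$t=p-s+\textstyle\sum_{l<c}m(n_l,J_l).$$

Let $W'$ be the space of tuples without the last cluster. Let $\mathcal R_N\subseteq W'\times R^J_N(K)$ consist of the pairs $(\omega,S)$ such that $S$ avoids all points and supports of $\omega$.

Consider the stratum of $\mathcal R_N$ where $|S|=r$. Ordering $S$ gives a Galois covering of it, which is a disjoint union of spaces as in Definition 4.4, with $p+r$ points and $c-1$ clusters. These are linked, because the new points occupy all components in $J$. By induction, the $H^i_c$ of this covering vanishes for $i<t+r$. We draw two conclusions.

First, pull $\mathcal C$ back to $\mathcal R_{n+1}$. By $(*)$ and (4.2),
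$$H^i_c(\mathcal R_{n+1};\mathcal C)=0\qquad\text{for }i<t+m(n,J).$$

Second, for $N\ge n+1$ and $i<t+n+1$, the restriction $H^i_c(\mathcal R_N)\to H^i_c(\mathcal R_{n+1})$ is surjective. The fibres of $\mathcal R_N\to W'$ have the form $R_N^J(K\smallsetminus F)$, and Lemma 4.2(3) applies to them because $W$ is linked. So $H^i_c(\mathcal R_N)=0$ once $N>i+s$, and we conclude that
$$H^i_c(\mathcal R_{n+1})=0\qquad\text{for }i<t+n+1.$$

The proper map $W\to\mathcal R_{n+1}$ is a base change of $\pi$. Since $m(n,J)\le n+1$, the pullback of the triangle (4.1) gives $H^i_c(W)=0$ for $i<t+m(n,J)$. ∎

*Proof of Lemma 4.6.* Put $\delta=g+s-1$, and let $P\subseteq P_\delta(K)$ be the open and closed subspace of connected configurations. By Lemma 2.8 and Theorem 3.1, the fibres of $T_g(K)\to P$ are simply connected. By Remark 2.2, it suffices to show that $P$ is simply connected.

By homotopy invariance, we may replace each $K_j$ by a finite simplicial set with a single vertex $*_j$. The relation defining $P_\delta(K)$ is a union of partial diagonals in $K^{4\delta}$, so the construction commutes with geometric realisation.

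Thus $P$ is a simplicial set with a single vertex. Each of its edges lifts to a loop in $K^{2\delta}$, based at a connected graph $\Delta$ on $*_1,\dots,*_s$ with first Betti number $g$. Therefore $\pi_1(P)$ is generated by the classes $[h]$ obtained by moving one half-edge $h$ of such a graph, attached at some $*_j$, along a loop $\gamma$ in $K_j$. We fix $j$ and $\gamma$. Moving several half-edges at once represents the product of their classes.

Suppose that $h$ does not belong to a bridge. Then at time $t$ we see the single cluster $\{*_1,\dots,*_s,\gamma(t)\}$ of weight $\delta$. So $u=[h]$ depends on neither $\Delta$ nor $h$. Since $g\ge2$, there is such a graph with two loops at $*_j$. Moving one half-edge of each gives the same path in $P$ again. Hence $u^2=u$, and $u=1$.

Now let $\Delta=\Delta_1\cup\Delta_2$ be a union of connected subgraphs that meet only in $*_j$, and let $[\Delta_1]$ be the class obtained by moving all half-edges of $\Delta_1$ at $*_j$. This path in $P$ depends only on the vertex sets and the numbers of edges of the two subgraphs. If $\Delta_1$ is not a tree, we may thus replace it by a graph without bridges, and so $[\Delta_1]=1$. In particular, $[\Delta]=1$.

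Finally, suppose that $h$ belongs to a bridge. Choose the decomposition such that $h$ is the only half-edge of $\Delta_1$ at $*_j$. At least one of $\Delta_1$ and $\Delta_2$ is not a tree, and $[\Delta_1][\Delta_2]=[\Delta]=1$. Therefore $[h]=[\Delta_1]=1$. ∎

## 5. Unstable homology of territories of curves

We finish the proof of Theorem B by showing that the topology of $X$ becomes visible in degree $g$.

**Theorem 5.1.** *Let $X$ be a connected smooth projective curve of genus at least $g\ge1$. Then the kernel of $H_g(T_g(X);\mathbb Z)\to H_g(BU;\mathbb Z)$ contains an element of infinite order.*

*Proof.* Choose $g$ disjoint one-holed tori in $X$, and a non-separating simple loop $\gamma_j$ in the $j$-th of them. Choose maps $\varphi_j\colon X\to S^1$ that have degree $1$ on $\gamma_j$ and send the complement of the $j$-th one-holed torus to the basepoint. Let
$$\tau\colon(S^1)^g\to T_g(X)$$
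send $(t_1,\dots,t_g)$ to the curve with ordinary cusps at the points $\gamma_j(t_j)$. The bundle $\tau^*Q$ is the sum of the cotangent lines along the $\gamma_j$, and so it is trivial. Hence the image of the fundamental class under $\tau$ lies in the kernel.

To detect this class, we use the infinite symmetric product $\operatorname{SP}(S^g)$, which is a $K(\mathbb Z,g)$ by the Dold–Thom theorem. Define a continuous map $\Phi\colon X^{2g}\to\operatorname{SP}(S^g)$ by sending a list of $g$ chords to
$$\sum\varphi_1(c_1)\wedge\dots\wedge\varphi_g(c_g).$$
The sum has $2^g\,g!$ terms, one for each permutation $\sigma\in\mathfrak S_g$ and each choice of an end $c_j$ of the chord $\sigma(j)$ for all $j$.

We claim that $\Phi$ factors through $P_g(X)$. A summand is the basepoint unless the $c_j$ are pairwise distinct. A given tuple of distinct points occurs once for each orientation of the graph in which every $c_j$ receives exactly one edge and the other vertices receive none.

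This number is a product over the components of the graph. A component with $r$ vertices and $n$ edges contributes $0$ unless it contains exactly $n$ of the $c_j$. In that case, either $n=r-1$ and the tree contributes $1$, or $n=r$ and the two orientations of the unique cycle contribute $2$. So the number depends only on the weighted clusters, as claimed.

Under $\chi$, each cusp becomes a chord whose two ends agree. Therefore
$$\Phi\chi\tau(t_1,\dots,t_g)=2^g\cdot\big(\varphi_1\gamma_1(t_1)\wedge\dots\wedge\varphi_g\gamma_g(t_g)\big).$$
This map sends the fundamental class to $\pm2^g$ in $H_g(\operatorname{SP}(S^g);\mathbb Z)=\mathbb Z$, so our class has infinite order. ∎

## References

[BD04] A. Beilinson and V. Drinfeld. *Chiral algebras*. AMS Colloquium Publications 51, 2004.

[BGS23] S. Bozlee, C. Guevara, and D. Smyth. 'A stratification of moduli of arbitrarily singular curves'. arXiv:2307.10013.

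[Boz24] S. Bozlee. 'Connectedness of the moduli space of all reduced curves'. arXiv:2407.07657.

[Boz26] S. Bozlee. 'Close connectedness of the moduli stack of reduced curves'. arXiv:2604.03930.

[Bru87] G. W. Brumfiel. 'Quotient spaces for semialgebraic equivalence relations'. *Math. Z.* 195 (1987).

[Hal34] P. Hall. 'A contribution to the theory of groups of prime-power order'. *Proc. London Math. Soc.* (2) 36 (1934).

[Ham19] E. Hamilton. 'Classifying complete $\mathbb C$-subalgebras of $\mathbb C[[t]]$'. arXiv:1910.05753.

[Han00] D. Handel. 'Some homotopy properties of spaces of finite subsets of topological spaces'. *Houston J. Math.* 26 (2000).

[HJNTY] M. Hoyois, J. Jelisiejew, D. Nardin, B. Totaro, and M. Yakerson. 'The Hilbert scheme of infinite affine space and algebraic K-theory'. arXiv:2002.11439.

[Ish80] S. Ishii. 'Moduli of subrings of a local ring'. *J. Algebra* 67 (1980).

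[Lec60] C. Lech. 'Note on multiplicities of ideals'. *Ark. Mat.* 4 (1960).

[Ros56] M. Rosenlicht. 'Some basic theorems on algebraic groups'. *Amer. J. Math.* 78 (1956).

[SH06] I. Swanson and C. Huneke. *Integral closure of ideals, rings, and modules*. LMS Lecture Note Series 336, 2006.

[Sma57] S. Smale. 'A Vietoris mapping theorem for homotopy'. *Proc. Amer. Math. Soc.* 8 (1957).

[Vas92] V. A. Vassiliev. 'A geometric realization of the homology of classical Lie groups, and complexes S-dual to flag manifolds'. *St. Petersburg Math. J.* 3 (1992).

[Vas21] V. A. Vassiliev. 'Varieties of chord diagrams, braid group cohomology and degeneration of equality conditions'. arXiv:2108.00463.

[Vas24] V. A. Vassiliev. 'On the cohomology of varieties of chord diagrams'. arXiv:2412.18508.

[Vas25] V. A. Vassiliev. 'Equilevel algebras'. arXiv:2503.19343.
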